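\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\fc}{\mathcal F}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{\textsc{Myopic Play for a Many-Armed Bandit\\ with Unobserved Bernoulli Types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $N$ arms is good or bad, the types are hidden, and one arm is played at a time. For Bernoulli rewards and one exceptional arm, Nouiehed and Ross conjectured that always playing the arm most likely to be good makes the number of wins stochastically largest. The case $N=2$ is a theorem of Chen, Lin and Zhang. We prove the conjecture for every $N$. The proof covers stochastically ordered, equivalent reward laws and every prior obtained by tilting an exchangeable one. Under a monotone likelihood ratio, the same rule maximizes the probability that the cumulative reward stays above any prescribed barrier; in particular, it minimizes the probability of ruin. For Wiener processes with unobserved Bernoulli drifts, its reward can be coupled with that of any other allocation so as to be at least as large at all times. This last property fails for general Bernoulli rewards. The method is to filter, to treat wealth and posterior weights as free coordinates, and to foliate the resulting space by lines on which all but two weights are frozen. A monotonicity property on each line, glued over the frozen parameters, gives the result.
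\end{abstract}

\section{Introduction}\label{sec:intro}

We solve a problem of Bayesian sequential allocation with a non-additive criterion. A player faces $N$ arms. Arm $i$ has an unobserved type $B_i\in\{0,1\}$, and a play of this arm yields a reward with law $P_1$ if $B_i=1$ (the arm is ``good'') and with law $P_0$ otherwise. With $S(n)$ the total reward from the first $n$ plays, the aim is to maximize
\[
\pr\big(S(n)\ge k\big)
\]
over all strategies. The natural candidate is the \emph{myopic} rule, which always plays an arm with the largest posterior probability of being good.

Nouiehed and Ross \cite{NR} considered Bernoulli rewards, where one arm wins with probability $\alpha$, all others win with probability $\beta$, and the location of the exceptional arm has a given prior. They conjectured that the myopic rule is optimal for all $n$ and $k$ simultaneously. This is far from obvious. Index theory does not apply, because the arms are dependent and the criterion is not a discounted sum. There is also a reason to deviate: a loss on an unpromising arm is good news about the favorite, so such a play acts as a hedge.

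We prove the conjecture and go beyond it in two directions.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The myopic rule makes $S(n)$ stochastically largest for every $N$ and for stochastically ordered, equivalent reward laws. The number of good arms may have any distribution (Theorem~\ref{th:main} and Corollary~\ref{cor:NR}).
\item Under a monotone likelihood ratio, it maximizes $\pr(S(1)\ge k_1,\dots,S(n)\ge k_n)$ for every barrier $k_1,\dots,k_n$. Hence it makes the time of ruin stochastically largest (Corollary~\ref{cor:ruin}).
\item For Brownian arms, it maximizes the expectation of every bounded increasing functional of the reward path (Theorem~\ref{th:brown}).
\end{enumerate}
The analogue of (III) for Bernoulli rewards is false in general, already for two arms and six plays (Subsection~\ref{ex:goal}).

\smallskip
\noindent\emph{Related Work.} The two-armed problem goes back to Bradt, Johnson and Karlin \cite{BJK}. Feldman \cite{Feldman} proved that the myopic rule maximizes the \emph{expected} total reward, and Rodman \cite{Rodman} extended this to many arms, one of which differs from the rest. Banks and Sundaram \cite{BS} treated independent arms of two types under geometric discounting. Nouiehed and Ross proved their conjecture for $k=1$, for $k=n$, and, with two arms, for $k=n-1$. The closest result to ours is that of Chen, Lin and Zhang \cite{CLZ}. They settled the case of two arms, exactly one of them good, for general reward laws and terminal utilities; the condition \eqref{eq:pref} below is theirs. We know of no earlier proof of the conjecture for three or more arms, nor of (II) or (III). The risk of ruin in bandit problems was raised, in a non-Bayesian form, in \cite{Perotto}.

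A second line of work concerns detection, where the goal is to name the exceptional arm. There the myopic rule is called ``follow the leader''. It need not minimize the time needed to reach a given confidence \cite{ERZ}, although it maximizes the probability of a correct decision over a fixed horizon in the Brownian model \cite{Scan}. In our problem the types are never guessed. They only govern the law of the observed wealth, and the criterion depends on that wealth alone.

Gaitsgori and Karatzas \cite{GK} recently solved a stopping problem of this latter kind, for one Wiener process with an unobserved Bernoulli drift. Our argument resembles their lift-and-slice scheme: after filtering, release the initial data as extra coordinates, solve a one-dimensional problem for each frozen value of the parameters, glue these solutions, and restrict to the original slice. None of their theorems is needed. We borrow the comparison of two consecutive plays taken in either order, which is classical for two arms \cite{Feldman,FZ,Berry}.

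\smallskip
\noindent\emph{Preview.} Filtering gives each arm a weight, and the myopic rule plays an arm of largest weight. To compare two arms, we freeze the wealth, the other $N-2$ weights, and the sum of the two weights in question. What remains is a line, along which the regret from playing the second arm is a function of one variable. With two arms, the classical induction shows that this regret is monotone. With more arms, the other weights move as soon as one of those arms takes the lead, and that induction no longer closes. We therefore claim less. We compare two points of the line only when, at the first point, the second arm is at least as heavy as every frozen arm. This one-sided statement does reproduce itself, and it is exactly what optimality requires.

\smallskip
\noindent\emph{Organization.} Section~\ref{sec:model} sets up the model. Section~\ref{sec:filter} carries out the filtering and the embedding. Section~\ref{sec:leaf} treats the problem with frozen parameters. Section~\ref{sec:back} glues the pieces and proves (I) and (II). Section~\ref{sec:brown} proves (III). Section~\ref{sec:examples} gives two counterexamples, and Section~\ref{sec:open} lists some remaining questions.

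\section{Model}\label{sec:model}

Fix $N\ge2$, a horizon $n\ge1$, and two distinct, mutually absolutely continuous probability measures $P_0,P_1$ on a measurable space $E$. Let $\ell=\log(dP_1/dP_0)$ be a finite version of the log-likelihood ratio, and let $r:E\to\R$ be a measurable reward function. The vector of types $B\in\{0,1\}^N$ is not observed.

At time $t=1,2,\dots$ the player selects an arm $I(t)$ and observes $\xi(t)$. Given $B$ and the past, this observation has law $P_{B_{I(t)}}$. A \emph{strategy} specifies $I(t)$ as a measurable function of $\xi(1),\dots,\xi(t-1)$ and of an independent randomizing variable. It is \emph{myopic} if $I(t)$ always maximizes the conditional probability of $\{B_i=1\}$ given the past. The wealth process and the objective are
\begin{equation}\label{eq:objective}
S(t)=s+\sum_{m=1}^t r(\xi(m)),\qquad
\mathcal J=\ex\Big[\prod_{t=1}^n\psi_t(S(t))\Big],
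\end{equation}
for a given initial wealth $s\in\R$ and given Borel functions $\psi_1,\dots,\psi_n$. We write $|\nu|$ for the number of ones in $\nu\in\{0,1\}^N$. The following is our standing assumption.

\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=4em]
\item\label{A1} There are $y\in\R^N$ and $w_0,\dots,w_N\ge0$, with $w_k>0$ for some $1\le k\le N-1$, such that
\begin{equation}\label{eq:prior}
\pr(B=\nu)=\frac{w_{|\nu|}\,e^{\nu\cdot y}}{Z(y)},\qquad
Z(y):=\sum_{\nu\in\{0,1\}^N}w_{|\nu|}\,e^{\nu\cdot y}.
\end{equation}
\end{enumerate}

If $w$ is concentrated at $1$, exactly one arm is good, and its location has an arbitrary positive prior. If $w$ is concentrated at $N-1$, the same holds for exactly one bad arm. The choice $w\equiv1$ gives independent types, and $y=0$ gives the exchangeable priors. The requirement on $w$ excludes only the case in which all arms surely have the same type.

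We consider two kinds of criteria.

\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=4em,start=2]
\item\label{A2} \emph{Terminal criterion.} We have $\psi_1=\dots=\psi_{n-1}\equiv1$. Either $\psi_n$ is bounded, or it grows at most linearly and $r$ is integrable under $P_0$ and $P_1$. Moreover,
\begin{equation}\label{eq:pref}
\int\psi_n(s+r)\,dP_1\ \ge\ \int\psi_n(s+r)\,dP_0,\qquad s\in\R.
\end{equation}
\item\label{A3} \emph{Path criterion.} Each $\psi_t$ is bounded, non-negative and non-decreasing, and the likelihood ratio is monotone:
\begin{equation}\label{eq:mlr}
\big(r(x)-r(x')\big)\big(\ell(x)-\ell(x')\big)\ge0,\qquad x,x'\in E.
\end{equation}
\end{enumerate}

Condition \eqref{eq:pref} says that a good arm is preferable for the last play. It also holds under \ref{A3}. Indeed, the difference of its two sides is the $P_0$-covariance of the similarly ordered functions $\psi_n(s+r)$ and $e^\ell$. Bernoulli rewards satisfy \eqref{eq:mlr}, as do Gaussian rewards with a common variance, when the good arm has the larger mean.

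\section{Filtering and Markovian Embedding}\label{sec:filter}

Let $e_1,\dots,e_N$ be the unit vectors of $\R^N$, and define the vector of \emph{weights}
\[
Y(t):=y+\sum_{m=1}^t\ell(\xi(m))\,e_{I(m)}.
\]
Let $\pr^0$ be the measure under which all arms are bad. Under $\pr^0$ the observations are independent with law $P_0$, whatever the strategy. Given $B=\nu$, the history up to time $t$ has density $\exp\{\nu\cdot(Y(t)-y)\}$ with respect to $\pr^0$. Hence the posterior law of $B$ is \eqref{eq:prior} with $Y(t)$ in place of $y$, and
\begin{equation}\label{eq:change}
Z(y)\,\mathcal J=\ex^0\Big[Z(Y(n))\prod_{t=1}^n\psi_t(S(t))\Big].
\end{equation}

The function $Z$ is symmetric and convex. Write $y=(a,b,y')$ with $y'\in\R^{N-2}$. Grouping the terms of $Z$ by their first two coordinates gives
\begin{equation}\label{eq:split}
Z(a,b,y')=Z_0(y')+(e^a+e^b)\,Z_1(y')+e^{a+b}Z_2(y'),
\end{equation}
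and $Z_1>0$ by \ref{A1}. The probabilities that arms $1$ and $2$ are good thus differ by $(e^a-e^b)Z_1/Z$. Consequently, a strategy is myopic exactly when it always plays a \emph{leader}, that is, an arm of largest weight.

\smallskip
\noindent\emph{Markovian Embedding:} We now let $(y,s)$ range over all of $\R^N\times\R$. This enlarges the problem. With Bernoulli rewards, for instance, the wealth at a given time is determined by the sum of the weights, and we ignore this constraint. A play of arm $i$ acts on functions by
\[
(K_if)(y,s):=\int f\big(y+\ell(x)e_i,\ s+r(x)\big)\,P_0(dx).
\]
Put $\psi_0\equiv1$ and $V_n(y,s):=\psi_n(s)Z(y)$. For $t=n-1,\dots,0$, define
\begin{equation}\label{eq:bellman}
U_t:=\max_iK_iV_{t+1},\qquad V_t:=\psi_t\,U_t,\qquad
R_t^i:=U_t-K_iV_{t+1}\ \ge0.
\end{equation}
We call $R^i_t$ the \emph{regret} of arm $i$.

The ratio $Z(y+\ell(x)e_i)/Z(y)$ is the $P_0$-density of a mixture of $P_0$ and $P_1$. By induction, $|V_t|$ is therefore bounded by a multiple of $Z(y)$, or of $(1+|s|)Z(y)$ in the case of linear growth. So all the integrals below converge absolutely.

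\begin{Lem}\label{lem:convex}
Each $V_t(\cdot,s)$ is a symmetric function of $y$. Under \ref{A3}, it is also convex.
\end{Lem}

\begin{proof}
The function $Z$ has both properties. The operator $\max_iK_i$ preserves both, and so does multiplication by $\psi_t(s)\ge0$.
\end{proof}

\begin{Prop}[Verification]\label{prop:verif}
Suppose that the following holds for every $0\le t<n$:
\begin{equation}\tag{L$_t$}
R_t^i(y,s)=0\quad\text{whenever}\quad y_i=\max_jy_j.
\end{equation}
Then every myopic strategy maximizes $\mathcal J$.
\end{Prop}

\begin{proof}
Fix a strategy and put $\Pi(t)=\prod_{m=0}^t\psi_m(S(m))$, which is non-negative for $t<n$. Let $M(0)=V_0(y,s)$ and $M(t)=\Pi(t-1)V_t(Y(t),S(t))$ for $t\ge1$. By \eqref{eq:bellman},
\[
\ex^0[M(t+1)-M(t)]=-\ex^0\big[\Pi(t)\,R_t^{I(t+1)}(Y(t),S(t))\big].
\]
Summing over $t<n$ and using \eqref{eq:change}, we get $Z(y)\mathcal J\le V_0(y,s)$. Equality holds if only leaders are played.
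\end{proof}

\section{The Problem with Frozen Parameters}\label{sec:leaf}

Throughout this section we assume \ref{A1} and one of \ref{A2}, \ref{A3}. We fix $y'=(y_3,\dots,y_N)$ and omit it from the notation.

\smallskip
\noindent\emph{Preview:} We first introduce the lines of the foliation and the property to be propagated along them. We then derive a recursion for the advantage of arm $1$ over arm $2$. The outcome is Theorem~\ref{th:leaf}.

\subsection{Formulation on a line}

Let $\rho:=\max_{j\ge3}y_j$, with $\rho=-\infty$ if $N=2$. The two functions of interest are the regret of arm $2$ and the advantage of arm $1$ over arm $2$:
\[
g_t(a,b,s):=R_t^2(a,b,y',s),\qquad
D_t(a,b,s):=(K_1V_{t+1}-K_2V_{t+1})(a,b,y',s).
\]
By Lemma~\ref{lem:convex}, the regret of arm $1$ at the same point is $g_t(b,a,s)$. We study these functions along the lines $\delta\mapsto(a+\delta,b-\delta,s)$. The property to be propagated is
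\begin{equation}\tag{M$_t$}
g_t(a+\delta,b-\delta,s)\ \ge\ g_t(a,b,s)
\qquad\text{for all } a,s\in\R,\quad b\ge\rho,\quad\delta\ge0.
\end{equation}
Note that $b-\delta$ may fall below $\rho$, and that $a$ is unrestricted.

\subsection{The advantage function \texorpdfstring{$D_t$}{D}}

For the last play, \eqref{eq:split} gives
\begin{equation}\label{eq:base}
D_{n-1}(a,b,s)=(e^a-e^b)\,Z_1(y')\int\psi_n(s+r)\,(dP_1-dP_0).
\end{equation}
For earlier plays we use a recursion. In it, $\ell,r$ stand for $\ell(x),r(x)$, and $\ell',r'$ stand for $\ell(x'),r(x')$.

\begin{Lem}\label{lem:rec}
For $0\le t\le n-2$,
\begin{equation}\label{eq:rec}
\begin{split}
D_t(a,b,s)={}&\int\psi_{t+1}(s+r)\Big[g_{t+1}(a+\ell,b,s+r)-g_{t+1}(b+\ell,a,s+r)\Big]P_0(dx)\\
&+C_t(a,b,s),
\end{split}
\end{equation}
where $C_t:=K_1(\psi_{t+1}K_2V_{t+2})-K_2(\psi_{t+1}K_1V_{t+2})$.
\end{Lem}

\begin{proof}
By \eqref{eq:bellman}, $V_{t+1}=\psi_{t+1}(R^i_{t+1}+K_iV_{t+2})$ for each $i$. Use this with $i=2$ inside $K_1V_{t+1}$, and with $i=1$ inside $K_2V_{t+1}$. Then recall that $R^1_{t+1}(a,b+\ell,y',\cdot)=g_{t+1}(b+\ell,a,\cdot)$.
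\end{proof}

The term $C_t$ measures the effect of reversing the order of two plays. It vanishes for a terminal criterion. For a path criterion it is controlled by convexity.

\begin{Lem}\label{lem:comm}
The map $\delta\mapsto C_t(a+\delta,b-\delta,s)$ is non-decreasing, and $C_t(a,b,s)\ge0$ for $a\ge b$.
\end{Lem}

\begin{proof}
Let
\[
\Lambda(x,x'):=V_{t+2}(a+\ell,b+\ell',s+r+r')-V_{t+2}(a+\ell',b+\ell,s+r+r').
\]
Then $C_t=\iint\psi_{t+1}(s+r)\Lambda\,dP_0\,dP_0$. Since $\Lambda$ is antisymmetric in $(x,x')$,
\begin{equation}\label{eq:comm}
C_t(a,b,s)=\iint_{\{\ell>\ell'\}}\big[\psi_{t+1}(s+r)-\psi_{t+1}(s+r')\big]\,\Lambda(x,x')\,P_0(dx)\,P_0(dx').
\end{equation}
Under \ref{A2} the square bracket is zero, and there is nothing more to prove.

Under \ref{A3} the bracket is non-negative, by \eqref{eq:mlr}. Fix $x,x'$ with $\ell>\ell'$, and put
\[
m=\tfrac12(a+b+\ell+\ell'),\qquad d=\tfrac12(a-b),\qquad \eta=\tfrac12(\ell-\ell')>0.
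\]
By Lemma~\ref{lem:convex}, the function $f(v)=V_{t+2}(m+v,m-v,s+r+r')$ is even and convex. We have $\Lambda=f(d+\eta)-f(d-\eta)$, which is non-decreasing in $d$ and vanishes at $d=0$. Moving along the line replaces $d$ by $d+\delta$ and leaves $m$ unchanged. Both claims now follow from \eqref{eq:comm}.
\end{proof}

\subsection{The fixed-\texorpdfstring{$y'$}{y'} result}

\begin{Th}\label{th:leaf}
Suppose that $t=n-1$, or that $t\le n-2$ and \textup{(M$_{t+1}$)} holds. Then, for all $s\in\R$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D_t(a,b,s)\ge0$ whenever $a\ge\max(b,\rho)$;
\item $D_t(a+\delta,b-\delta,s)\ge D_t(a,b,s)$ whenever $a\ge b\ge\rho$ and $\delta\ge0$.
\end{enumerate}
\end{Th}

\begin{proof}
For $t=n-1$, both assertions follow from \eqref{eq:base} and \eqref{eq:pref}. Let $t\le n-2$. By Lemma~\ref{lem:comm}, the term $C_t$ in \eqref{eq:rec} satisfies (i) and (ii). Since $\psi_{t+1}\ge0$, it suffices to check them for the square bracket in \eqref{eq:rec}, for each fixed $x$. Abbreviate $g(\cdot,\cdot)=g_{t+1}(\cdot,\cdot,s+r)$.

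(i) Apply (M$_{t+1}$) at the point $(b+\ell,a)$ with increment $a-b\ge0$. This is allowed because $a\ge\rho$, and it gives
\[
g(a+\ell,b)\ge g(b+\ell,a).
\]

(ii) Apply (M$_{t+1}$) with increment $\delta$ at the points $(a+\ell,b)$ and $(b-\delta+\ell,a+\delta)$. Both have second coordinate at least $\rho$, so
\[
g(a+\delta+\ell,b-\delta)\ge g(a+\ell,b),\qquad
g(b+\ell,a)\ge g(b-\delta+\ell,a+\delta).
\]
Thus the bracket at $(a+\delta,b-\delta)$ is at least the bracket at $(a,b)$.
\end{proof}

\section{Back to the Original Problem}\label{sec:back}

\subsection{Gluing}

Theorem~\ref{th:leaf} compares two arms at a time. Letting $y'$ vary compares the leader with every other arm, and this closes the induction.

\begin{Th}\label{th:main}
Assume \ref{A1} and one of \ref{A2}, \ref{A3}. Then every myopic strategy maximizes the objective \eqref{eq:objective}, for all $N$, $n$ and $s$.
\end{Th}

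\begin{proof}
We prove by backward induction on $t$ that (L$_t$) holds and that (M$_t$) holds for every $y'$. Let $t=n-1$, or let $t\le n-2$ and assume the claim for $t+1$. In either case Theorem~\ref{th:leaf} applies for every $y'$.

Let $i$ be a leader at $y$, and let $j\ne i$. By symmetry we may relabel them as arms $1$ and $2$. Then Theorem~\ref{th:leaf}(i) gives $K_iV_{t+1}\ge K_jV_{t+1}$ at $(y,s)$. Since $j$ is arbitrary, (L$_t$) follows.

Now fix $y'$, $b\ge\rho$ and $\delta\ge0$. If $a\le b$, then arm $2$ is a leader at $(a,b,y')$. Hence $g_t(a,b,s)=0$ by (L$_t$), and (M$_t$) holds because regrets are non-negative. If $a>b$, then arm $1$ is a leader at both $(a,b,y')$ and $(a+\delta,b-\delta,y')$. By (L$_t$), we have $g_t=D_t$ at these two points, and (M$_t$) is Theorem~\ref{th:leaf}(ii).

This completes the induction, and Proposition~\ref{prop:verif} finishes the proof.
\end{proof}

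\begin{remark}
Condition \eqref{eq:pref} cannot be weakened. If the coordinates of $y$ are not all equal, then by \eqref{eq:base} it is necessary for myopic play to be optimal with $n=1$ and every initial wealth.
\end{remark}

\subsection{Stochastic maximality and ruin}

We now restrict to the slice given by the actual prior and initial wealth. The myopic rule does not depend on $n$ or on the functions $\psi_t$, so it is optimal for all of them at once.

\begin{Cor}\label{cor:NR}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \ref{A1}, and that $r$ is stochastically larger under $P_1$ than under $P_0$. Then every myopic strategy maximizes $\pr(S(n)\ge k)$ for all $n$ and $k$.
\item The conjecture of Nouiehed and Ross holds for every number of arms, all $\alpha,\beta\in[0,1]$, and every prior on the location of the exceptional arm.
\end{enumerate}
\end{Cor}

\begin{proof}
For (i), take $\psi_n=\mathbf 1_{[k,\infty)}$ in \ref{A2}.

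For (ii), we may assume $\alpha\ne\beta$. Suppose first that $\alpha,\beta\in(0,1)$ and that the prior is positive. Then (i) applies, with $w$ concentrated at $1$ if $\alpha>\beta$, and at $N-1$ if $\alpha<\beta$.

Other parameter values are limits of these. There are finitely many non-randomized strategies for $n$ plays, and randomized ones are mixtures of them. For each such strategy, $\pr(S(n)\ge k)$ is continuous in the parameters. Along a subsequence of approximating parameters, one and the same strategy is myopic. In the limit it is still optimal, and it is still myopic after every history of positive probability.

It remains to note that the way ties are broken does not matter. If two arms tie, then exchanging them leaves the posterior law of the exceptional arm's location unchanged. By induction on the number of remaining plays, all myopic strategies give the same law to the sequence of rewards.
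\end{proof}

\begin{Cor}\label{cor:ruin}
Assume \ref{A1} and \eqref{eq:mlr}. Then every myopic strategy maximizes
\[
\pr\big(S(1)\ge k_1,\dots,S(n)\ge k_n\big)
\]
for all $n$ and $k_1,\dots,k_n$. With $\zeta=\inf\{t\ge1:S(t)\le0\}$ the time of ruin, it also maximizes $\pr(\zeta>n)$ and $\ex[S(n)\mathbf 1_{\{\zeta>n\}}]$ for every $n$, as well as $\pr(\zeta=\infty)$.
\end{Cor}

\begin{proof}
In \ref{A3}, take $\psi_t=\mathbf 1_{[k_t,\infty)}$ for the first claim and $\psi_t=\mathbf 1_{(0,\infty)}$ for $\pr(\zeta>n)$. Letting $n\to\infty$ gives the claim for $\pr(\zeta=\infty)$. For the expectation, replace $\psi_n(s)$ by $\min(s^+,L)$ and let $L\to\infty$.
\end{proof}

\begin{remark}
With $\psi_n(s)=s$, condition \eqref{eq:pref} only asks that the means be ordered. Summation by parts then shows that myopic play maximizes $\ex\sum_t\gamma_t\,r(\xi(t))$ for every non-negative, non-increasing, summable sequence $(\gamma_t)$. For equivalent reward laws, this puts the optimality results of \cite{Feldman,Rodman,BS} under one statement.
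\end{remark}

\section{Diffusions with Unobserved Bernoulli Drifts}\label{sec:brown}

\subsection{Notation and overview}

Let $B$ satisfy \ref{A1}, and let $W_1,\dots,W_N$ be Brownian motions, independent of each other and of $B$. The arms and their weights are now
\[
X_i(u)=(2B_i-1)u+W_i(u),\qquad Y_i(u)=y_i+2X_i(u),\qquad u\ge0.
\]
Any two distinct drifts reduce to this case, by rescaling and subtracting a linear function of time from the reward.

For $u\in[0,\infty)^N$, let $\fc(u)$ be generated by the paths $X_i|_{[0,u_i]}$, an independent randomizing variable, and the null sets. As in \cite{Mandelbaum,EK}, an \emph{allocation} is a continuous process $T$ in $[0,\infty)^N$ with non-decreasing coordinates, such that $\sum_iT_i(t)=t$ and $\{T(t)\le u\}\in\fc(u)$ for all $t,u$. Its reward is
\[
S^T(t):=\sum_iX_i(T_i(t)).
\]

To define myopic play, put $\sigma_i(\lambda)=\inf\{u\ge0:Y_i(u)\le\lambda\}\in[0,\infty]$. This function is non-increasing and right-continuous in $\lambda$. A fixed level is almost surely not a jump point of $\sigma_i$, and the arms are independent given $B$. So, almost surely, no two of the $\sigma_i$ jump at the same level. On this event, the points $u\in[0,\infty)^N$ satisfying
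\begin{equation}\label{eq:leader}
\sigma_i(\lambda)\le u_i\le\sigma_i(\lambda-)\quad\text{for all }i,\qquad\text{for some }\lambda\in\R,
\end{equation}
form a totally ordered set. For each $t\ge0$, exactly one of them has $\sum_iu_i=t$, and we call it $T^*(t)$. The process $T^*$ is the classical allocation that follows the leader among the running minima of the $Y_i$; see \cite{Mandelbaum,EK}. All arms that have been started share the same running minimum, and an arm above that level is played until it returns to it.

\begin{Th}\label{th:brown}
For every allocation $T$, the processes $S^T$ and $S^{T^*}$ can be realized on one probability space in such a way that, almost surely,
\[
S^T(t)\le S^{T^*}(t)\qquad\text{for all }t\ge0.
\]
\end{Th}

In particular, $T^*$ maximizes the probability of reaching any goal before any level of ruin, with or without a deadline. We first prove the corresponding statement for weights that move on a lattice, and then pass to the limit.

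\subsection{Weights on a lattice}

We return to the discrete model. Fix $h>0$. For $y\in(h\mathbb Z)^N$, let $y^{+}$ and $y^-$ be obtained by adding $h$ and $-h$, respectively, to a largest coordinate. Let $\Sigma_k(y)$ be the sum of the $k$ largest coordinates. We write $y\succeq\tilde y$ (majorization) if $\Sigma_k(y)\ge\Sigma_k(\tilde y)$ for all $k$, with equality for $k=N$. The next lemma is of a kind familiar from shortest-queue routing.

\begin{Lem}\label{lem:major}
If $y,\tilde y\in(h\mathbb Z)^N$ and $y\succeq\tilde y$, then $y^+\succeq\tilde y^+$ and $y^-\succeq\tilde y^-$.
\end{Lem}

\begin{proof}
The first claim holds because $\Sigma_k(y^+)=\Sigma_k(y)+h$.

For the second, let $m(y)$ be the number of maximal coordinates of $y$. Then $\Sigma_k(y^-)$ equals $\Sigma_k(y)$ for $k<m(y)$, and $\Sigma_k(y)-h$ for $k\ge m(y)$. All these sums lie in $h\mathbb Z$. So the order can fail only at an index $k$ with $m(y)\le k<m(\tilde y)$ and $\Sigma_k(y)=\Sigma_k(\tilde y)$.

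For such a $k$, put $M=\max_i\tilde y_i$. Then $\Sigma_k(y)=kM$ and $\Sigma_{k+1}(y)\ge(k+1)M$. This forces the $k+1$ largest coordinates of $y$ to equal $M$, which contradicts $m(y)\le k$.
\end{proof}

\begin{Prop}\label{prop:lattice}
Assume \ref{A1} with $y\in(h\mathbb Z)^N$. Suppose that $\ell$ takes only the values $\pm h$, and that $r$ is an increasing function of $\ell$. Then every myopic strategy maximizes $\ex[\Phi(S(1),\dots,S(n))]$, for every $\Phi$ that is non-decreasing in each variable.
\end{Prop}

\begin{proof}
Regard $\Phi$ as a function of the signs $\omega\in\{+,-\}^n$ of $\ell(\xi(1)),\dots,\ell(\xi(n))$. It is \emph{monotone}, meaning that it is non-decreasing in the partial sums of $\omega$. Let $\Phi_\epsilon$ and $\Phi_{\epsilon\epsilon'}$ be the functions obtained by fixing the first sign and the first two signs. They are monotone too, and $\Phi_{+-}\ge\Phi_{-+}$.

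Put $q_\pm=P_0(\ell=\pm h)$. For any function $\Theta$ of $m$ signs, define
\[
A_\Theta(y):=\sum_{\omega}q_{\omega_1}\cdots q_{\omega_m}\,\Theta(\omega)\,
Z\big((\cdots(y^{\omega_1})\cdots)^{\omega_m}\big).
\]
As in \eqref{eq:change}, this is $Z(y)$ times the expectation of $\Theta$ under myopic play. It is linear in $\Theta$. Being symmetric and convex, $Z$ is non-decreasing for majorization \cite[Chapter 3.C]{MOA}. Lemma~\ref{lem:major} therefore gives
\begin{equation}\label{eq:schur}
A_\Theta(y)\ge A_\Theta(\tilde y)\qquad\text{if }\ \Theta\ge0\ \text{ and }\ y\succeq\tilde y.
\end{equation}

We argue by induction on $n$. The case $n=1$ follows from \eqref{eq:base}. Let $n\ge2$. By the induction hypothesis, the best value obtainable by playing arm $i$ first, multiplied by $Z(y)$, is
\[
Q_i=\sum_\epsilon q_\epsilon\,A_{\Phi_\epsilon}(y+\epsilon he_i).
\]
By symmetry, it suffices to show that $Q_1\ge Q_2$ when arm $1$ is a leader. If $y_2=y_1$, then $Q_1=Q_2$. Otherwise $y_2\le y_1-h$, so arm $1$ is still a leader after a play of arm $2$. Hence
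\[
Q_2=\sum_{\epsilon,\epsilon'}q_\epsilon q_{\epsilon'}A_{\Phi_{\epsilon\epsilon'}}(y+\epsilon he_2+\epsilon'he_1),\qquad
Q_1\ge\sum_{\epsilon,\epsilon'}q_\epsilon q_{\epsilon'}A_{\Phi_{\epsilon\epsilon'}}(y+\epsilon he_1+\epsilon'he_2).
\]
The inequality holds because its right-hand side corresponds to playing arm $1$, then arm $2$, and then myopically. The terms with $\epsilon=\epsilon'$ agree in the two sums. With $\Theta=\Phi_{+-}-\Phi_{-+}\ge0$, we obtain
\[
Q_1-Q_2\ge q_+q_-\big[A_\Theta(y+he_1-he_2)-A_\Theta(y-he_1+he_2)\big].
\]
Since $y_1\ge y_2$, the first argument majorizes the second. So \eqref{eq:schur} gives $Q_1\ge Q_2$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{th:brown}]
Fix $H>0$ and a bounded, continuous, non-decreasing functional $\Phi$ on $C[0,H]$. The main task is to show that
\begin{equation}\label{eq:goal}
\ex[\Phi(S^T)]\le\ex[\Phi(S^{T^*})].
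\end{equation}

\underline{Step 1:} We reduce to allocations that switch only on a time grid, by a standard approximation (cf.\ \cite{Walsh}). For $u\in[0,\infty)^N$, let $\theta(u)=\sup\{t:T(t)\le u\}$. The point $T(\theta(u))$ is $\fc(u)$-measurable, and it agrees with $u$ in at least one coordinate. Consider the following \emph{tracking rule}: having sampled the arms up to the times $u$, sample a further piece of the first arm $i$ for which $T_i(\theta(u))=u_i$.

If all pieces have length at most $\Delta$, then by induction every point $u$ visited by this rule satisfies
\begin{equation}\label{eq:track}
u_i-\Delta\le T_i(\theta(u))\le u_i,\qquad i=1,\dots,N.
\end{equation}
Since the coordinates of $T$ are $1$-Lipschitz, each coordinate of $u$ is then within $(N+1)\Delta$ of the corresponding coordinate of $T(\sum_ju_j)$.

Take pieces of length exactly $\Delta$, and let $\Delta\to0$. The resulting allocations converge uniformly to $T$, so their rewards converge uniformly on $[0,H]$. Only countably many points $u$ occur for each $\Delta$, so the decisions may be taken to be Borel functions of the sampled paths and the randomizing variable. It thus suffices to prove \eqref{eq:goal} for such a grid allocation $T$.

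\underline{Step 2:} We embed a lattice model. Fix $h>0$, and let $0=\tau_{i,0}<\tau_{i,1}<\cdots$ be the successive times at which $2X_i$ has moved by $\pm h$. Let one play of arm $i$ reveal the increments of $X_i$ over its next interval $[\tau_{i,k},\tau_{i,k+1}]$, and let the reward be the total increment. By the strong Markov property and Girsanov's theorem, this is a model as in Section~\ref{sec:model}, with $\ell=\pm h$ and $r=\ell/2$.

The duration of a piece has the same law for both types. Its mean is $c_h\sim h^2/4$, and its variance is $O(h^4)$. Put $n_h=\lceil H/c_h\rceil$. By Kolmogorov's inequality,
\[
\eta_h:=\max_i\max_{k\le n_h}|\tau_{i,k}-kc_h|\longrightarrow0\quad\text{in probability.}
\]
We let $h\to0$ along a sequence for which this convergence is almost sure.

For a discrete strategy, let $u(m)$ be the vector of times sampled after $m\le n_h$ plays. Then
\begin{equation}\label{eq:clock}
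\Big|\sum_iu_i(m)-mc_h\Big|\le N\eta_h,
\end{equation}
and each piece has length at most $c_h+2\eta_h$. Let $\widehat S$ be the polygonal line through the points $\big(mc_h,\sum_iX_i(u_i(m))\big)$. Then $\Phi(\widehat S)$ is a non-decreasing function of the discrete wealth process.

Apply the tracking rule for the grid allocation $T$ with these pieces. This is a discrete strategy, because $T$ can be computed from the revealed paths until it asks for more data. By \eqref{eq:track} and \eqref{eq:clock}, its polygon $\widehat S_h$ converges to $S^T$ uniformly on $[0,H]$.

\underline{Step 3:} We identify the limit of myopic play. Choose $y^h\in(h\mathbb Z)^N$ with $|y_i^h-y_i|\le h$ for all $i$. Consider the discrete strategy that plays the first leader for the weights $y_i^h+2X_i$, and denote its polygon by $\widehat S^*_h$.

Let $\lambda_m$ be the lowest value taken by the leader's weight during the first $m$ plays, including the initial and final values. When this value was attained, every weight was at most $\lambda_m$. Moreover, every piece sampled so far began at a weight of at least $\lambda_m$. Allowing for the size of a step and for the rounding of $y$, we get
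\[
\sigma_i(\lambda_m+h)\le u_i(m)\le\sigma_i(\lambda_m-3h),\qquad i=1,\dots,N.
\]
Let $h\to0$ and $mc_h\to t\le H$. By \eqref{eq:clock} and the continuity of the paths, the pairs $(u(m),\lambda_m)$ stay bounded. Each limit point $(u,\lambda)$ satisfies \eqref{eq:leader} and $\sum_iu_i=t$, so $u=T^*(t)$. Hence $\widehat S^*_h\to S^{T^*}$ uniformly on $[0,H]$, almost surely.

\underline{Step 4:} Under the prior with parameter $y^h$, Proposition~\ref{prop:lattice} gives $\ex[\Phi(\widehat S_h)]\le\ex[\Phi(\widehat S^*_h)]$. These priors converge in total variation to the true prior. So the same inequality holds under the true prior, up to an error that tends to zero. Steps 2 and 3 now yield \eqref{eq:goal}.

By stopping the paths at $H$ and letting $H\to\infty$, we extend \eqref{eq:goal} to all bounded, continuous, non-decreasing $\Phi$ on $C[0,\infty)$. Let $A$ be a closed increasing subset of this space, and let $d$ be a translation-invariant metric for locally uniform convergence. The functionals $(1-k\,d(\cdot,A))^+$ are continuous and non-decreasing, and they decrease to $\mathbf 1_A$ as $k\to\infty$. Therefore $\pr(S^T\in A)\le\pr(S^{T^*}\in A)$.

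On a Polish space with a closed partial order, this inequality for all closed increasing sets is equivalent to the existence of an ordered coupling \cite[Theorem 1]{KKO}. This proves the theorem.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples use rewards in $\{0,1\}$ and $s=0$. They mark the limits of the results above.

\subsection{A prior outside \texorpdfstring{\ref{A1}}{(A1)}}

Let $N=3$ and $n=2$. Exactly one of arms $1$ and $2$ is good, each with probability $1/2$. Independently, arm $3$ is good with probability $3/5$. Suppose first that good arms always win and bad arms always lose.

The myopic rule starts with arm $3$, and its expected number of wins is $\frac35+\frac35+\frac25\cdot\frac12=\frac75$. Starting with arm $1$ reveals a good arm, and gives $\frac12+1=\frac32$. By continuity, the gap persists when the win probabilities are close to $1$ and $0$. Thus some restriction on the prior is needed, even for the expected reward.

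\subsection{Failure of pathwise dominance}\label{ex:goal}

Let $N=2$, with exactly one good arm. A play loses with probability $\varepsilon$ on the good arm, and with probability $2\varepsilon$ on the bad arm. Arm $1$ is good with probability $p$, where
\[
1<\frac{p}{1-p}<\frac{1-\varepsilon}{1-2\varepsilon}
\]
and $\varepsilon$ is small. The player succeeds if $S(1)\ge1$ or $S(6)\ge4$, which is an increasing event. Failure means losing the first play and at least two of the next five.

The myopic rule starts on arm $1$, and moves to arm $2$ after a loss. There are then two cases.
\begin{itemize}
\item If the second play is also lost, the rule returns to arm $1$ and stays there until the third loss. This accounts for $4$ of the $10$ possible positions of the second and third losses.
\item Otherwise arm $2$ wins at least once. It then remains the leader after its first loss, and it is played until the third loss. This accounts for the other $6$ positions.
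\end{itemize}
Let $f_1$ and $f_2$ be the probabilities of failure given that arm $1$, respectively arm $2$, is good. They do not depend on $p$ in the stated range, and
\[
\begin{aligned}
f_1&=4(\varepsilon\cdot2\varepsilon\cdot\varepsilon)+6(\varepsilon\cdot2\varepsilon\cdot2\varepsilon)+O(\varepsilon^4)=32\varepsilon^3+O(\varepsilon^4),\\
f_2&=4(2\varepsilon\cdot\varepsilon\cdot2\varepsilon)+6(2\varepsilon\cdot\varepsilon\cdot\varepsilon)+O(\varepsilon^4)=28\varepsilon^3+O(\varepsilon^4).
\end{aligned}
\]
The myopic rule fails with probability $pf_1+(1-p)f_2$. The strategy obtained from it by exchanging the names of the arms fails with probability $pf_2+(1-p)f_1$. This is smaller by $(2p-1)(f_1-f_2)$, which is positive for small $\varepsilon$.

So myopic play is optimal for every intersection of events $\{S(t)\ge k_t\}$, by Corollary~\ref{cor:ruin}, but it need not be optimal for a union of two of them.

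\section{Open Problems}\label{sec:open}

Three questions are left untouched by our arguments.

The first is to determine the reward laws and initial weights for which myopic play dominates pathwise in discrete time. Proposition~\ref{prop:lattice} covers Bernoulli arms with $\alpha+\beta=1$ and an exchangeable prior. In Subsection~\ref{ex:goal}, the failure occurs in a model where one weight can jump over another. We do not know whether such jumps always destroy the property.

The second concerns playing several arms in each period. The frozen weights then move during the two plays being exchanged, so the recursion \eqref{eq:rec} no longer holds for fixed $y'$. We do not know whether playing the heaviest arms remains stochastically optimal.

The third is to describe all priors for which the conclusion of Theorem~\ref{th:main} holds. Assumption \ref{A1} is not necessary: an arm may be duplicated, with both copies having the same type, without changing the problem. It would be interesting to know whether \ref{A1} becomes necessary among priors of full support, if optimality is required after every possible history.

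\begin{thebibliography}{99}\small

\bibitem{BS} Banks, J.\,S. and Sundaram, R.\,K. (1992). A class of bandit problems yielding myopic optimal strategies. \emph{J. Appl. Probab.} \textbf{29}, 625--632.

\bibitem{Berry} Berry, D.\,A. (1972). A Bernoulli two-armed bandit. \emph{Ann. Math. Statist.} \textbf{43}, 871--897.

\bibitem{BJK} Bradt, R.\,N., Johnson, S.\,M. and Karlin, S. (1956). On sequential designs for maximizing the sum of $n$ observations. \emph{Ann. Math. Statist.} \textbf{27}, 1060--1074.

\bibitem{CLZ} Chen, Z., Lin, Y. and Zhang, J. (2024). A confirmation of a conjecture on Feldman's two-armed bandit problem. \emph{J. Appl. Probab.} \textbf{61}.

\bibitem{EK} El Karoui, N. and Karatzas, I. (1994). Dynamic allocation problems in continuous time. \emph{Ann. Appl. Probab.} \textbf{4}, 255--286.

\bibitem{ERZ} Ernst, P.\,A., Rogers, L.\,C.\,G. and Zhou, Q. (2020). When is it best to follow the leader? \emph{Stochastic Process. Appl.} \textbf{130}, 3394--3407.

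\bibitem{FZ} Fabius, J. and van Zwet, W.\,R. (1970). Some remarks on the two-armed bandit. \emph{Ann. Math. Statist.} \textbf{41}, 1906--1916.

\bibitem{Feldman} Feldman, D. (1962). Contributions to the ``two-armed bandit'' problem. \emph{Ann. Math. Statist.} \textbf{33}, 847--856.

\bibitem{GK} Gaitsgori, G. and Karatzas, I. (2026). Optimal stopping for a diffusion with unobserved Bernoulli drift. arXiv:2606.23648.

\bibitem{KKO} Kamae, T., Krengel, U. and O'Brien, G.\,L. (1977). Stochastic inequalities on partially ordered spaces. \emph{Ann. Probab.} \textbf{5}, 899--912.

\bibitem{Mandelbaum} Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. \emph{Ann. Probab.} \textbf{15}, 1527--1556.

\bibitem{MOA} Marshall, A.\,W., Olkin, I. and Arnold, B.\,C. (2011). \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer.

\bibitem{NR} Nouiehed, M. and Ross, S.\,M. (2018). A conjecture on the Feldman bandit problem. \emph{J. Appl. Probab.} \textbf{55}, 318--324.

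\bibitem{Perotto} Perotto, F.\,S., Bourgais, M., Silva, B.\,C. and Vercouter, L. (2019). Open problem: Risk of ruin in multiarmed bandits. \emph{Proc. Conference on Learning Theory}, PMLR \textbf{99}.

\bibitem{Rodman} Rodman, L. (1978). On the many-armed bandit problem. \emph{Ann. Probab.} \textbf{6}, 491--498.

\bibitem{Scan} The Brownian scanning problem over a fixed horizon (2026). arXiv:2612.07553.

\bibitem{Walsh} Walsh, J.\,B. (1981). Optional increasing paths. \emph{Processus Al\'eatoires \`a Deux Indices}, Lecture Notes in Math. \textbf{863}. Springer.

\end{thebibliography}

\end{document}
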